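# Coherent Ranks for Directional Data Are Measure-Transportation Ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distribution-free ranks on the hypersphere are obtained by matching the sample with a grid so as to minimize a sum of squared geodesic distances. We derive this construction from elementary properties of ranks. Consider an arbitrary rule for matching samples with grids on $\mathcal S^{d-1}$, $d\ge3$, with no cost or optimization principle assumed. Suppose that it is continuous, orthogonally equivariant, reduces to ordinary ranks on geodesic arcs, and is coherent, in the sense that each part of a ranking is governed by the same rule as the whole. We prove that the rule is then optimal transport for a strictly convex increasing function of the distance, and conversely. If, moreover, averages of distribution functions are distribution functions, the cost is the squared distance. The same results hold in Euclidean spaces of dimension at least two, where they characterize center-outward ranks and the $p$-Wasserstein matchings. On the circle, the characterization fails.

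**Keywords:** directional statistics, ranks, optimal transport, axiomatic characterization, Darboux porism.

## 1 Introduction

Ranking $n$ real numbers amounts to matching them, in increasing order, with the grid $\{1,\dots,n\}$. Spheres and higher-dimensional Euclidean spaces have no such order, and measure transportation has become the standard substitute for it. In $\mathbb R^m$, Chernozhukov et al. (2017) and Hallin et al. (2021) match the sample with a grid by least squares. Hallin, Liu, and Verdebout (2022) do the same on $\mathcal S^{d-1}$ with the squared geodesic distance, and obtain distribution-free directional ranks, signs, and tests.

This leaves open whether these ranks are canonical. Distribution-freeness does not single them out, since every matching procedure that ignores the labels of the observations has that property. Why should ranks minimize anything? Why should the criterion be a sum over the matched pairs, and why a sum of squared distances?

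Earlier results do not settle these questions. Holroyd et al. (2022) and Angel and Gadhiwala (2026) determine which costs give scale-invariant matchings, but assume an additive cost from the start. Additive criteria have been derived from consistency axioms in the theory of fair allocation (Lensberg, 1987), and our coherence axiom is borrowed from that theory: it is the *uniformity* of Balinski and Young (1982). For matchings, however, coherence alone is not enough. Every triangulation of a product of two simplices gives a coherent rule between two finite sets (see Oh and Yoo, 2013). Only the regular triangulations come from a cost, and nonregular ones exist with four points on each side (De Loera, 1996).

Our purpose is to show that the geometry of the sphere removes this freedom. We establish the following.

1. *(Necessity of measure transportation.)* On $\mathcal S^{d-1}$, $d\ge3$, the coherent, continuous, equivariant extensions of univariate ranks are exactly the optimal transport rules with a strictly convex increasing cost of the distance.
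2. *(Uniqueness.)* Exactly one of them is stable under averaging, namely that of Hallin, Liu, and Verdebout.
3. *(Other sample spaces.)* The same holds in $\mathbb R^m$, $m\ge2$. On the circle, there is a rule with all the properties in 1 that minimizes no additive cost.

The proof uses two classical ideas: the folding of quadrilaterals of Darboux (1879), for which see Izmestiev (2015), and the measurement of differences by bisection of Alt (1936). We prove what we need of both. The passage from two observations to $n$ is an ordinal relative of the theorem of Saks and Yu (2005) that monotonicity can imply cyclical monotonicity.

Section 2 fixes notation. Section 3 contains the axioms and the main results. Sections 4 and 5 treat Euclidean and circular data, and Section 6 concludes. Proofs are collected in the Supplementary Material.

## 2 Measure transportation between samples and grids

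Except for the results on the circle, $M$ is either $\mathcal S^{d-1}$ with $d\ge3$ or $\mathbb R^m$ with $m\ge2$. We write $\rho$ for the geodesic distance and $L\in\{\pi,\infty\}$ for the diameter.

A *matching* is a finite multiset $A=\{(x_i,y_i)\}_{i\le n}$ of points of $M\times M$. Its *marginals* are the multisets $\{x_i\}$ (the sample) and $\{y_i\}$ (the grid). The union of two matchings, counted with multiplicity, is $A+B$.

Let $\mathcal H$ be the set of continuous, strictly increasing, strictly convex functions $h:[0,L)\to\mathbb R$ with $h(0)=0$. On the sphere, put $h(\pi):=\lim_{r\uparrow\pi}h(r)$.

**Definition 1.** For $h\in\mathcal H$ and $c:=h\circ\rho$, the *transport rule* $\mathcal R_h$ is the set of matchings that minimize $\sum_i c(x_i,y_i)$ given their marginals. If $h(\pi)=\infty$, one minimizes first the number of antipodal pairs, and then the cost of the other pairs.

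The empirical directional distribution function of Hallin, Liu, and Verdebout is given by $\mathcal R_h$ with $h(r)=r^2$. We need one known property of this cost, which expresses the nonnegative cross-curvature of the sphere (Kim and McCann, 2012; see Léger et al., 2024, for the global formulation). In $\mathbb R^m$ it is trivial, the function below being affine.

**Proposition 1.** *For all $x,z\in M$, the function $v\mapsto\|v\|^2-\rho^2(z,\exp_xv)$ is convex on the ball $\{\|v\|<L\}$ of the tangent space at $x$.*

## 3 Directional ranking rules

### 3.1 The axioms

**Definition 2.** A *coherent ranking rule* is a set $\mathcal R$ of matchings, called *admissible*, with the following properties.

- **(R1) Existence.** Any sample and any grid of the same size are the marginals of some admissible matching.
- **(R2) Coherence.** If $A+B$ is admissible, then (a) $A$ is admissible, and (b) $A'+B$ is admissible for every admissible $A'$ with the same marginals as $A$.
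- **(R3) Continuity.** A limit of admissible matchings of size $n$ is admissible.
- **(R4) Equivariance.** Applying one isometry of $M$ to both the sample and the grid preserves admissibility.
- **(R5) Univariate ranks.** If the sample and the grid lie on one geodesic segment of length less than $L$, the nondecreasing matching is the only admissible one.

An admissible matching plays the role of an empirical distribution function $x_i\mapsto y_i$. Property (R2a) says that deleting some observations, together with their gridpoints, leaves the other ranks unchanged. Property (R2b) concerns ties only: two rankings of a subsample that are equally acceptable remain so in the presence of further observations. The rule is required to handle all grids, since deletion turns regular grids into irregular ones.

Every such rule is distribution-free. Indeed, it ignores labels, so that with ties broken uniformly at random, an i.i.d. sample is assigned to a given grid by a uniformly distributed permutation.

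### 3.2 Coherent rules are transport rules

The following is our main result.

**Proposition 2 (Characterization).** *A set of matchings is a coherent ranking rule if and only if it equals $\mathcal R_h$ for some $h\in\mathcal H$. The function $h$ is unique up to a positive factor.*

Thus the existence of an objective function, its additivity, and its dependence on distances only are all consequences of the axioms. No smoothness is assumed. Some continuity is needed, though. Minimizing the longest distance, then the second longest, and so on, satisfies every axiom except (R3).

The proof has three parts. Two observations and two gridpoints form a quadrilateral, and the decision of the rule is unchanged when this quadrilateral is folded along a diagonal. Repeated folding generically fills out all the quadrilaterals with given sides, so the decision depends on the sides only. Next, coherence allows differences of side lengths to be compared and concatenated, which produces $h$. Finally, a topological argument shows that the decisions for two observations determine those for any number.

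### 3.3 The squared geodesic distance

On the line, the average of two distribution functions is a distribution function. On $M$, the two ranks of an observation can be averaged in the tangent space at that observation.

- **(R6) Averaging.** If $\{(x_i,\exp_{x_i}v_i)\}$ and $\{(x_i,\exp_{x_i}w_i)\}$ are admissible, with $\|v_i\|,\|w_i\|<L$, then so is $\{(x_i,\exp_{x_i}\frac{v_i+w_i}2)\}$.

**Proposition 3 (Uniqueness).** *Exactly one coherent ranking rule satisfies (R6), namely optimal transport for the squared geodesic distance.*

Once a grid has been chosen, (R1)–(R6) therefore force the directional ranks and signs of Hallin, Liu, and Verdebout.

## 4 Euclidean data

In $\mathbb R^m$, the cost can also be identified through classical invariance requirements.

**Proposition 4.** *Let $\mathcal R$ be a coherent ranking rule on $\mathbb R^m$, $m\ge2$.*

*(i) $\mathcal R$ is invariant under common dilations of the sample and the grid if and only if it is optimal transport for $\|x-y\|^p$, for some $p>1$.*

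*(ii) $\mathcal R$ is invariant under translations of the sample alone if and only if it is optimal transport for $\|x-y\|^2$.*

Part (ii) says that the assignment defining center-outward ranks is the only location-invariant coherent ranking rule.

## 5 Circular data

The restriction $d\ge3$ cannot be removed.

**Proposition 5.** *On $\mathcal S^1$, there is a set of matchings that satisfies (R1)–(R5) and is not the set of optimal matchings of any cost $c:\mathcal S^1\times\mathcal S^1\to\mathbb R$, continuous or not.*

## 6 Conclusions

On spheres and Euclidean spaces of dimension at least two, measure transportation is forced by properties that univariate ranks possess, and one further property selects the quadratic cost. The choice of the grid, and hence of a pole, remains free. Our argument uses reflections in an essential way. We do not know whether an additive cost must exist without (R4), or on other Riemannian manifolds.

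## Supplementary Material: Proofs

Properties (R1)–(R5) are symmetric in the sample and the grid, and we use this symmetry freely.

### A.1 Consequences of coherence

In this subsection, only (R1)–(R3) and the connectedness of $M$ are used.

**Lemma 1.** *If $A$ and $\tilde A$ are admissible, and their marginals differ by the replacement of at most one point, then $A+\tilde A$ is admissible.*

*Proof.* Label the observations of $A$, and likewise its gridpoints, by $1,\dots,n$. Label those of $\tilde A$ accordingly, the two exceptional points sharing a label. Let $B$ be admissible with the marginals of $A+\tilde A$. On the labels, $B$ is a 2-regular bipartite multigraph, hence a sum of two perfect matchings. One has the marginals of $A$, the other those of $\tilde A$. Apply (R2b) twice. ∎

Consider the *straight* matching $\{(x,y),(x',y')\}$ and the *crossed* matching $\{(x,y'),(x',y)\}$. Put $s(x,x';y,y'):=-1$ if only the straight one is admissible, $+1$ if only the crossed one is, and $0$ if both are. The sign of $s$ is reversed by exchanging $x,x'$ or $y,y'$. Write $x\preceq_{y,y'}x'$ when $s\le0$.

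**Lemma 2.** *The relation $\preceq_{y,y'}$ is a closed total preorder on $M$. So is, for fixed $x,x'$, the relation $s(x,x';y,y')\le0$ between $y$ and $y'$.*

*Proof.* Totality and closedness follow from (R1) and (R3). Let $x\preceq x'\preceq x''$, and take an admissible matching of $\{x,x',x''\}$ with $\{y,y,y'\}$. If it gives $y'$ to $x$, then (R2b) lets us pass $y'$ to $x'$. From $x'$, we can likewise pass it to $x''$. Now (R2a) gives $x\preceq x''$. ∎

**Lemma 3.** *Two closed total preorders on a connected space coincide if they compare a dense set of pairs in the same way.*

*Proof.* The relation $\prec_1$ is open, so by density and closedness it implies $\preceq_2$. Let $p\prec_1p'$. By connectedness, the open set $\{(z,z'):p\prec_1z\prec_1z'\prec_1p'\}$ is nonempty. Choosing in it a pair from the dense set gives $p\preceq_2z\prec_2z'\preceq_2p'$. So $\prec_1$ implies $\prec_2$, and conversely by symmetry. ∎

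**Lemma 4.** *Let $\mathcal R$ and $\mathcal R'$ satisfy (R1)–(R3) and contain the same matchings of size two. If all equivalence classes of all the preorders $\preceq_{y,y'}$ are connected, then $\mathcal R=\mathcal R'$.*

*Proof.* Otherwise, let $n\ge3$ be the least size at which the rules differ. We regard matchings of size $n$ as bijections between labelled points, and first observe:

(F) *If $B\in\mathcal R$ and $B'\in\mathcal R'$ match the same labelled points, and the graph $B+B'$ is disconnected, then both belong to $\mathcal R\cap\mathcal R'$.*

Indeed, the components are smaller problems, on which the rules agree, and (R2b) can be applied to one component at a time.

It follows that there are $x_1,\dots,x_n,y_1,\dots,y_n$, with indices modulo $n$, such that
$$A:=\{(x_i,y_i)\}\in\mathcal R,\qquad A':=\{(x_i,y_{i+1})\}\in\mathcal R',$$
and $A,A'$ are not both in $\mathcal R\cap\mathcal R'$. Call such a configuration *critical*, and write $\preceq_i$ for $\preceq_{y_i,y_{i+1}}$.

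*Step 1. In a critical configuration, a matching admissible for either rule sends $x_i$ to $y_i$ or $y_{i+1}$.*

By cyclic symmetry, suppose that one sends $x_1$ to $y_k$, with $3\le k\le n$. The matchings obtained by deleting the pair of $x_1$ from $A$ and from $A'$ have size $n-1$, so they are admissible for both rules. By Lemma 1, so is their sum, which contains
$$B:=\{(x_i,y_i):2\le i<k\}+\{(x_i,y_{i+1}):k\le i\le n\}.$$
By (R2b), $A'':=(x_1,y_k)+B$ is admissible for one of the rules. It shares $(x_2,y_2)$ with $A$ and $(x_n,y_1)$ with $A'$. Two applications of (F) put $A$ and $A'$ in both rules, a contradiction.

*Step 2. A critical configuration stays critical when $x_i$ is replaced by any $x\sim_ix_i$.*

Take $i=1$, let $\Lambda$ be the class of $x_1$, and write $A(x),A'(x)$ for the modified matchings. Let $K(x)$ be the set of $k$ such that some $\mathcal R$-admissible matching sends $x$ to $y_k$, and define $K'(x)$ similarly for $\mathcal R'$. By (R2b), $A(x)\in\mathcal R$ if and only if $1\in K(x)$, and $A'(x)\in\mathcal R$ if and only if $2\in K(x)$.

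Suppose that $x,\tilde x\in\Lambda$, $1\in K(x)$, and $2\in K(\tilde x)$. By Lemma 1, $A(x)+A'(\tilde x)\in\mathcal R$. Since $x\sim_1\tilde x$, we may exchange their gridpoints, and so $A(\tilde x)+A'(x)\in\mathcal R$. Hence $K(x)\cap\{1,2\}$ is the same at all points of $\Lambda$ where it is nonempty. The same is true of $K'$.

Let $\Lambda_0$ be the set of $x\in\Lambda$ at which both $K(x)$ and $K'(x)$ meet $\{1,2\}$. It contains $x_1$, so all its points give critical configurations. It is closed by (R3). At each of its points, $K\cup K'\subset\{1,2\}$ by Step 1, and this inclusion persists nearby by (R3). So $\Lambda_0$ is also open in $\Lambda$, and $\Lambda_0=\Lambda$.

*Step 3.* In any critical configuration,
$$x_i\prec_ix_{i+1}\qquad\text{and}\qquad x_i\prec_{i+1}x_{i+1}.\tag{1}$$
The weak inequalities follow from (R2a), applied to $A$ and to $A'$. A tie would allow $x_{i+1}$ to be sent to $y_i$, or $x_i$ to $y_{i+2}$, contrary to Step 1.

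Consider the closed set $Q:=\{z:z\preceq_ix_i,\ z\succeq_{i+1}x_{i+1}\}$. By Step 2 and (1), no point of $Q$ satisfies $z\sim_ix_i$ or $z\sim_{i+1}x_{i+1}$. So $Q$ is open. It does not contain $x_i$, hence it is empty. In other words,
$$z\preceq_ix_i\ \Longrightarrow\ z\prec_{i+1}x_{i+1}.$$
Applying this $n$ times to $z=x_1$ gives $x_1\prec_1x_1$, which is absurd. ∎

### A.2 Properties of transport rules

**Lemma 5.** *For $h\in\mathcal H$, the rule $\mathcal R_h$ satisfies (R1)–(R5).*

*Proof.* Properties (R1), (R2), and (R4) are immediate. Since $t\mapsto h(|t|)$ is strictly convex, removing an inversion lowers the cost, which gives (R5). Property (R3) follows by passing to the limit in the optimality inequalities, unless $h(\pi)=\infty$ and the limit $A$ contains a pair $(x,-x)$.

In that case, every pair $(x',y')$ of $A$ has $x'=x$ or $y'=-x$. Otherwise, exchanging the two gridpoints would eventually improve the approximating matchings. If $i$ observations equal $x$ and $j$ gridpoints equal $-x$, then $A$ has exactly $i+j-n$ antipodal pairs, and every other matching with its marginals has more. So $A\in\mathcal R_h$. ∎

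For $0<r<L$, let
$$D_r:=\{(a,b):|a-b|\le r\le a+b\le2L-r\}.$$
Let $\rho(p,p')=r$. The map $z\mapsto(\rho(z,p),\rho(z,p'))$ sends $M$ onto $D_r$. It is a homeomorphism on each closed two-dimensional *half-plane* (a hemisphere, on the sphere) bounded by the geodesic through $p,p'$. The *axis* of $(p,p')$ is the line through $p$ and $p'$ in $\mathbb R^m$, and the arc from $-p'$ through $p$ and $p'$ to $-p$ on the sphere. It is oriented from $p$ to $p'$.

**Lemma 6.** *Let $h\in\mathcal H$, $p\ne p'$, and $f:=c(\cdot,p)-c(\cdot,p')$. The level sets of $f$ are connected and have empty interior. If $\rho(p,p')<L$, each nonempty level set meets the axis, along which $f$ is strictly increasing.*

*Proof.* If $p'=-p$ on the sphere, the level sets are points or spheres of dimension $d-2\ge1$ centered at $p$. Otherwise, use the coordinates $u=a-b\in[-r,r]$ and $w=a+b\ge r$ on $D_r$. Then
$$f(u,w)=h\big(\tfrac{w+u}2\big)-h\big(\tfrac{w-u}2\big)$$
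is odd and strictly increasing in $u$, and $f(r,w)$ is strictly increasing in $w$ by convexity. The axis consists of the sides $u=-r$, $w=r$, and $u=r$, so $f$ increases strictly along it.

The set $\{f=t\}\subset D_r$ is a continuous graph over the interval $\{w:f(r,w)\ge|t|\}$, and its point with the least $w$ lies on the axis. Lifting this graph to each half-plane proves the remaining claims. ∎

For $\mathcal R_h$, the classes of $\preceq_{p,p'}$ are these level sets, including when $h(\pi)=\infty$. If $p=p'$, the only class is $M$.

### A.3 Folding quadrilaterals

In A.3–A.5, $\mathcal R$ is a coherent ranking rule. The *sides* of the quadrilateral $xyx'y'$ are
$$a=\rho(x,y),\quad b=\rho(x,y'),\quad a'=\rho(x',y),\quad b'=\rho(x',y').$$

**Lemma 7.** *There is a function $S$ such that $s(x,x';y,y')=S(a,b,a',b')$ whenever $0<\rho(y,y')<L$.*

*Proof. Step 1: reflections.* Suppose that $x\ne\tilde x$ have the same distances to $y$ and to $y'$. The reflection that exchanges $x$ and $\tilde x$ fixes $y$ and $y'$. So $x\sim_{y,y'}\tilde x$ by (R4). Isometries act transitively on pairs at distance $r$, and therefore $\preceq_{y,y'}$ descends to a closed total preorder $\preceq_r$ on $D_r$.

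Thus $s$ is determined by the sides and $\rho(y,y')$. By symmetry, it is also determined by the sides and $\rho(x,x')$.

*Step 2: Darboux's porism.* Work in a fixed totally geodesic plane or 2-sphere $\Pi\subset M$. Call the sides *generic* if they lie in $(0,L)$ and no sum $a\pm b\pm a'\pm b'$ vanishes (modulo $2\pi$ on the sphere). A quadrilateral with generic sides is not contained in a geodesic, and no two of its vertices are equal or antipodal.

Fix generic sides. Let $E$ be the set of values of
$$(\xi,\eta):=(\|x-x'\|^2,\|y-y'\|^2)$$
over the quadrilaterals of $\Pi$ with these sides. Let $\Gamma$ be the Gram matrix of $x,x',y,y'$ on the sphere, and of $x'-x,y-x,y'-x$ in the plane. It is an affine function of $(\xi,\eta)$, and $E$ is the set where it is positive semidefinite and singular. Put $G:=\det\Gamma$.

On $E$, the kernel of $\Gamma$ is one-dimensional. It corresponds to the linear relation (affine, in the plane) between the four vertices, with coefficients $\lambda_x,\lambda_{x'},\lambda_y,\lambda_{y'}$. Jacobi's formula gives
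$$\nabla G=-\kappa\,(\lambda_x\lambda_{x'},\ \lambda_y\lambda_{y'}),\qquad\kappa>0.$$
This is nonzero, since the relation involves at least three vertices. So $G$ changes sign across $E$, and $\Gamma$ is positive definite on one side. Hence $E$ is a smooth closed curve, the boundary of the compact convex set where $\Gamma$ is positive semidefinite.

Reflecting $y$ in the geodesic $xx'$ defines an involution $\iota$ of $E$ that preserves $\xi$. For fixed $\xi$, $G$ has degree two in $\eta$, and $\iota$ exchanges its roots. Indeed, $\eta$ changes unless $y$ or $y'$ lies on that geodesic, in which case $\lambda_y\lambda_{y'}=0$ and the root is double. So $\iota$ is smooth and reverses the sign of $G_\eta$. Likewise, reflecting $x$ in the geodesic $yy'$ defines a smooth involution $\iota'$ that preserves $\eta$ and reverses $G_\xi$.

Both involutions therefore reverse the nowhere vanishing form
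$$\omega:=d\xi/G_\eta=-d\eta/G_\xi$$
on $E$. In the coordinate $\int\omega$, they are reflections of a circle, and $T:=\iota'\iota$ is a rotation.

By Step 1, $s$ is a $T$-invariant function on $E$. The sets $\{s\le0\}$ and $\{s\ge0\}$ are closed by (R3). If $T$ has a nonperiodic point, all its orbits are dense, so each of these sets is empty or all of $E$. In that case, $s$ is constant on $E$.

*Step 3: almost every quadrilateral is nonperiodic.* Fix $k\ge1$. Foldings are rational in the coordinates of the vertices. The equation $T^k(\xi,\eta)=(\xi,\eta)$ therefore defines a null subset of $\Pi^4$, provided that it fails for one quadrilateral whose foldings are defined.

To find one, choose $o,x',y'$ so that the unit vectors $e,e'$ at $o$ pointing to $x',y'$ form an angle $\theta\notin\pi\mathbb Q$. Take $x=o$ and $y=\exp_o(\varepsilon u)$, with $\|u\|=1$. Up to $O(\varepsilon)$, the two foldings reflect the direction $u$ of the short side in $e$ and in $e'$. After $k$ double foldings, this direction has turned by $\pm2k\theta+O(\varepsilon)$. At every stage,
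$$\rho(x,x')-a'=\varepsilon\langle u,e\rangle+O(\varepsilon^2),\qquad b-\rho(y,y')=\varepsilon\langle u,e'\rangle+O(\varepsilon^2),$$
where $u$ is the current direction. For small $\varepsilon$, the pair of diagonals has thus changed.

*Step 4.* Almost every quadrilateral has generic sides. By Steps 2 and 3, for a dense set of realizable sides, $s$ does not depend on the diagonals. So $\preceq_r$ and $\preceq_{r'}$ agree on a dense set of pairs of points of $D_r\cap D_{r'}$, a convex set with nonempty interior. By Lemma 3, they agree on all of it. ∎

### A.4 Construction of the cost

**Lemma 8.** *There is $h\in\mathcal H$ such that, for every compact interval $J\subset(0,L)$,*
$$S(a,b,a',b')=\operatorname{sign}\big(h(a)-h(b)-h(a')+h(b')\big)\tag{2}$$
*for all $a,b,a',b'\in J$ with $|a-b|$ and $|a'-b'|$ below a positive threshold depending on $J$.*

*Proof.* Write $(a,b)\preceq(a',b')$ for $S(a,b,a',b')\le0$.

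*Step 1: comparing differences.* Call a pair or triple in $J$ *short* if its diameter is at most $\delta$. For $\delta=\delta(J)$ small enough, the following hold.

(a) The relation $\preceq$ is a closed total preorder on short pairs, and $(a,b)\preceq(a',b')$ if and only if $(b',a')\preceq(b,a)$.

(b) All diagonal pairs are equivalent, and a short pair with $a>b$ is strictly above them.

(c) For short triples, $(a_1,a_2)\preceq(a_1',a_2')$ and $(a_2,a_3)\preceq(a_2',a_3')$ imply $(a_1,a_3)\preceq(a_1',a_3')$, strictly if either hypothesis is strict.

For (a), note that all short pairs lie in $D_\delta$, and exchange $y$ and $y'$. The same exchange shows that the diagonal pairs in any $D_r$ are equivalent. To complete (b), let $r=a-b$ and place $y,x',y',x$ at positions $0,r/2,r,a$ on a geodesic. By (R5), $(a,b)\succ_r(r/2,r/2)\sim_r(b,b)$.

For (c), note that the interiors of the sets $D_q$ cover $J^2$. For small $\delta$, the three points $(a_j,a_j')$ are thus interior to a single $D_q$. Take $x,x'$ at distance $q$, and $y_1,y_2,y_3$ in one open half-plane, with $\rho(x,y_j)=a_j$ and $\rho(x',y_j)=a_j'$. No two of the $y_j$ are antipodal. Hence
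$$s(x,x';y_i,y_j)=S(a_i,a_j,a_i',a_j'),$$
both sides being zero if $y_i=y_j$. So (c) is transitivity in the gridpoint (Lemma 2).

*Step 2: a scale on one interval.* Fix a compact interval $J_0\subset(0,L)$ so small that all its triples are short. By (a)–(c), pairs increase strictly with their first entry and decrease strictly with their second. By closedness, any $u<v$ in $J_0$ then have a unique *midpoint* $w\in(u,v)$ with $(w,u)\sim(v,w)$.

Let $p(-1)<p(1)$ be the endpoints of $J_0$, and define $p$ on the dyadic numbers of $[-1,1]$ by repeated bisection. Halves of equivalent pairs are equivalent, by the strict form of (c). So all steps of a given generation are equivalent. Using (a)–(c) again, we obtain, for dyadic arguments,
$$S\big(p(t_1),p(t_2),p(t_3),p(t_4)\big)=\operatorname{sign}(t_1-t_2-t_3+t_4).\tag{3}$$

The range of $p$ is dense. Indeed, if it missed an interval $(u,v)$, every step of every generation would be $\succeq(v,u)$. The shortest steps have lengths tending to zero, so some diagonal pair would be $\succeq(v,u)$, contrary to (b).

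Thus $p$ extends to an increasing homeomorphism of $[-1,1]$ onto $J_0$, and (3) holds for all arguments. The weak inequalities extend by closedness, and the strict ones by inserting two dyadic differences in between.

*Step 3: transferring the scale.* Let $J\supset J_0$. Choose $\tau\in(0,1/2]$ so that $p([-2\tau,2\tau])$ has length at most $\delta(J)$. Every $(a,b)\in J^2$ close enough to the diagonal lies strictly between $(p(-\tau),p(0))$ and $(p(\tau),p(0))$. It is therefore equivalent to $(p(t),p(0))$ for exactly one $t=:\varphi(a,b)\in[-\tau,\tau]$. The function $\varphi$ represents $\preceq$, is continuous by closedness, and near the diagonal is unchanged when $J$ is enlarged.

Let $t=\varphi(a_1,a_2)$ and $t'=\varphi(a_2,a_3)$. By (3), $(a_2,a_3)\sim(p(0),p(-t'))$. Then (c) and (3) give
$$(a_1,a_3)\sim(p(t),p(-t'))\sim(p(t+t'),p(0)).$$
So $\varphi(a_1,a_3)=\varphi(a_1,a_2)+\varphi(a_2,a_3)$ for nearby points. Summing along fine subdivisions yields a continuous $h$ on $(0,L)$ with $\varphi(a,b)=h(a)-h(b)$ near the diagonal. This proves (2), and $h$ is strictly increasing by (b).

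Finally, place $y,y',x,x'$ at positions $0,r,b+r,b+2r$ on a geodesic. By (R5) and (2),
$$2h(b+r)<h(b)+h(b+2r)$$
for small $r$, locally uniformly in $b$. So $h$ is strictly convex. Being convex and increasing, it has a finite limit at $0$, which we normalize to zero. ∎

### A.5 Proof of Proposition 2

Sufficiency is Lemma 5. Conversely, let $\mathcal R$ be a coherent ranking rule, and let $h$ be given by Lemma 8.

Fix $x,x'$ with $0<\rho(x,x')<L$, and put $g:=c(x,\cdot)-c(x',\cdot)$. The preorder that $\mathcal R_h$ induces on gridpoints is represented by $g$. Let $\preceq$ be the one induced by $\mathcal R$. Call $x$, $x'$, and, on the sphere, their antipodes *exceptional*. By Lemmas 7 and 8, $g$ represents $\preceq$ on a neighborhood of every other point.

By Lemma 6, a level set of $g$ containing no exceptional point is connected, and so lies in a single class of $\preceq$. It also meets the open axis of $(x,x')$. Two nearby points of the open axis lie, together with $x$ and $x'$, on a segment of length less than $L$. So, by (R5), $\preceq$ is strictly increasing along the open axis, as is $g$.

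It follows that $g$ represents $\preceq$ outside at most four level sets, hence on a dense set. By Lemma 3, it does so everywhere. The functions $s$ of the two rules thus agree whenever $0<\rho(x,x')<L$. A second application of Lemma 3, now for fixed $y,y'$, removes this restriction. Lemmas 4, 5, and 6 then give $\mathcal R=\mathcal R_h$.

For uniqueness, let $\mathcal R_h=\mathcal R_{\tilde h}$. For nearby $a,b,w\in(0,L)$, the pairs $(a,w)$ and $(w,b)$ lie in a common $D_r$. Hence $h(a)+h(b)=2h(w)$ holds if and only if the same equation holds for $\tilde h$. The continuous function $\tilde h\circ h^{-1}$ therefore preserves midpoints locally. So it is affine, and it vanishes at $0$. ∎

### A.6 Proofs of Propositions 3 and 4

*Proof of Proposition 3.* The matching $\{(x_i,\exp_{x_i}v_i)\}$ is optimal for $\rho^2$ if and only if
$$\sum_i\big(\|v_i\|^2-\rho^2(x_{\sigma(i)},\exp_{x_i}v_i)\big)\le0$$
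for every permutation $\sigma$. By Proposition 1, these conditions are convex in $(v_i)$, which gives (R6).

Conversely, let $\mathcal R_h$ satisfy (R6). Call $r\in(0,L)$ *regular* if $h'(r)$ exists, as it does for all but countably many $r$, and put $k(r):=h'(r)/r>0$. Fix $x$ and a unit tangent vector $e$, and let $x_\varepsilon:=\exp_x(\varepsilon e)$. If $y_\varepsilon\to\exp_xu$ with $\|u\|$ regular, the convexity of $h$ gives
$$c(x_\varepsilon,y_\varepsilon)-c(x,y_\varepsilon)=-\varepsilon\,k(\|u\|)\langle u,e\rangle+o(\varepsilon).\tag{4}$$

Let $r_1,r_2$ be regular with $r_1+r_2<L$. Choose linearly independent $u_1,u_2$ of these lengths such that $v:=u_1-u_2$ has regular length. Put $w:=u_1+u_2$, and suppose that $\langle v,e\rangle>0$. By (4), the matching
$$\{(x,\exp_x(-v)),\ (x_\varepsilon,\exp_xv)\}$$
is admissible for small $\varepsilon>0$. So is the matching that sends both observations to $\exp_xw$. Their average sends $x$ to $\exp_xu_2$, and $x_\varepsilon$ to a point tending to $\exp_xu_1$. By (R6) and (4),
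$$\langle k(r_1)u_1-k(r_2)u_2,\ e\rangle\ge0.$$

This holds whenever $\langle u_1-u_2,e\rangle>0$. So $k(r_1)u_1-k(r_2)u_2$ is a multiple of $u_1-u_2$, and $k(r_1)=k(r_2)$. Any two regular values can be compared in this way with a common small one. Hence $k$ is constant, and $h$ is proportional to $r^2$. ∎

*Proof of Proposition 4.* The "if" parts are clear. For the converses, write $\mathcal R=\mathcal R_h$.

(i) The functions $h$ and $h(\lambda\,\cdot)$ define the same rule, so they are proportional. Hence $h/h(1)$ is continuous and multiplicative. It equals $r^p$, and $p>1$ by strict convexity.

(ii) Take $y=0$ and $y'=re_1$. The points of their bisecting hyperplane are equivalent for $\preceq_{y,y'}$. By translation, so are $re_1$ and $re_1+te_2$. This reads $h(\sqrt{r^2+t^2})=h(r)+h(t)$ for $r,t>0$, so $h$ is proportional to $r^2$. ∎

### A.7 Proof of Proposition 5

Identify $\mathcal S^1$ with $\mathbb R/2\pi\mathbb Z$. For a $2\pi$-periodic 1-Lipschitz function $w$, define a nondecreasing curve and a number by
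$$C_w:=\{(t-w(t),\,t+w(t)):t\in\mathbb R\},\qquad\Phi(w):=\int_0^{2\pi}w+\max w+\min w.$$
The functional $\Phi$ is continuous, odd, strictly increasing, and invariant under shifts and reflections of $t$. Call a matching admissible if all its pairs lie, modulo $2\pi$, on one curve $C_w$ with $\Phi(w)=0$.

*The axioms.* Properties (R2a) and (R4) are clear. The tent function $\pi/2-\operatorname{dist}(t,t_0+2\pi\mathbb Z)$ has $\Phi=0$. Comparison with it shows that $\Phi(w)=0$ implies $|w|\le\pi/2$. This gives (R3) by the Arzelà–Ascoli theorem. It also gives $|y-x|\le\pi$ on $C_w$, so an admissible matching within an arc of length less than $\pi$ is nondecreasing. Together with (R1), proved next, this is (R5).

Lift a sample and a grid to nondecreasing sequences with $x_{i+n}=x_i+2\pi$ and $y_{i+n}=y_i+2\pi$. Let $A_k:=\{(x_i,y_{i+k})\}_{i\in\mathbb Z}$, and let $C_{w_k}$ be the staircase through $A_{k-1}$ and $A_k$. Then $w_k\le w_{k+1}$, and $\Phi(w_k)\to\pm\infty$ as $k\to\pm\infty$. A matching lies on $C_w$ exactly when it is the projection of some $A_k$ with $w_k\le w\le w_{k+1}$. The admissible matchings are therefore the projections of those $A_k$ with
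$$\Phi(w_k)\le0\le\Phi(w_{k+1}).\tag{5}$$
This proves (R1).

For (R2b), let $A+B$ lie on $C_w$ with $\Phi(w)=0$, where $A$ lifts to $A_k$. Let $A'$ be the projection of $A_l$, with $l$ satisfying (5). If $l>k$, then $w\le w_l$ and $\Phi(w_l)\le0$, so $w=w_l$. If $l<k$, then similarly $w=w_{l+1}$. In all cases, $A'$ lies on $C_w$.

*There is no cost.* Suppose that $c$ induces this rule. If $w$ is piecewise linear with slopes $\pm1$, then $C_w$ is a staircase. Its peaks and its valleys form two matchings with the same marginals. Let $\Delta(w)$ be the difference of their costs. If $\Phi(w)=0$, both are admissible, and so $\Delta(w)=0$.

Take $\alpha_1>\alpha_2>\alpha_3>0$ with sum $\pi/4$. Let $P$ be the function on $[0,\pi]$ made of three adjacent upward triangular teeth with slopes $\pm1$ and these heights, followed by the same three teeth pointing downward. Define $Q$ by slightly changing the upward heights to $\tilde\alpha_i$, with the same sum, the same sum of squares, and $\tilde\alpha_1<\alpha_1$. This is possible because $\alpha_2\ne\alpha_3$. Both $P$ and $Q$ have integral zero.

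Concatenation gives four $2\pi$-periodic functions $PP$, $PQ$, $QP$, $QQ$, with no corners at the junctions. Hence
$$\Delta(PP)+\Delta(QQ)=\Delta(PQ)+\Delta(QP).$$
Since $\Phi(PP)=\Phi(PQ)=\Phi(QP)=0$, we get $\Delta(QQ)=0$.

Now write $QQ=w_k$ for the sample and the grid given by its corners. We have $\Phi(w_k)=\tilde\alpha_1-\alpha_1<0$. We also have $\Phi(w_{k+1})>0$, because this holds for $PP$ and the perturbation is small. By (5), $A_k$ gives the only admissible matching. Yet $A_{k-1}$ gives a different matching with the same cost, a contradiction. ∎

## References

Alt, F. (1936). Über die Messbarkeit des Nutzens. *Zeitschrift für Nationalökonomie* 7, 161–169.

Angel, O. and Gadhiwala, N. (2026). Unbalanced minimal matchings for measurable scale invariant costs on $\mathbb R^d$. arXiv:2609.19426.

Balinski, M. L. and Young, H. P. (1982). *Fair Representation*. Yale University Press.

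Chernozhukov, V., Galichon, A., Hallin, M., and Henry, M. (2017). Monge–Kantorovich depth, quantiles, ranks and signs. *Annals of Statistics* 45, 223–256.

Darboux, G. (1879). De l'emploi des fonctions elliptiques dans la théorie du quadrilatère plan. *Bulletin des Sciences Mathématiques et Astronomiques* (2) 3, 109–128.

De Loera, J. A. (1996). Nonregular triangulations of products of simplices. *Discrete & Computational Geometry* 15, 253–264.

Hallin, M., del Barrio, E., Cuesta-Albertos, J., and Matrán, C. (2021). Distribution and quantile functions, ranks and signs in dimension $d$: a measure transportation approach. *Annals of Statistics* 49, 1139–1165.

Hallin, M., Liu, H., and Verdebout, T. (2022). Nonparametric measure-transportation-based methods for directional data. arXiv:2212.10345.

Holroyd, A. E., Janson, S., and Wästlund, J. (2022). Minimal matchings of point processes. *Probability Theory and Related Fields* 184, 571–611.

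Izmestiev, I. (2015). Deformation of quadrilaterals and addition on elliptic curves. arXiv:1501.07157.

Kim, Y.-H. and McCann, R. J. (2012). Towards the smoothness of optimal maps on Riemannian submersions and Riemannian products (of round spheres in particular). *Journal für die reine und angewandte Mathematik* 664, 1–27.

Léger, F., Todeschi, G., and Vialard, F.-X. (2024). Nonnegative cross-curvature in infinite dimensions: synthetic definition and spaces of measures. arXiv:2409.18112.

Lensberg, T. (1987). Stability and collective rationality. *Econometrica* 55, 935–961.

Oh, S. and Yoo, H. (2013). Triangulations of $\Delta_{n-1}\times\Delta_{d-1}$ and matching ensembles. arXiv:1311.6772.

Saks, M. and Yu, L. (2005). Weak monotonicity suffices for truthfulness on convex domains. *Proceedings of the 6th ACM Conference on Electronic Commerce*, 286–293.
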